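# Almost every non-orientable surface carries a regular map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the number of g ≤ X for which the non-orientable surface of genus g carries no regular map is asymptotic to CX/√(log log X), for a constant C > 0. In particular, the genera of non-orientable regular maps have density 1.

## 1. Introduction

A map on a closed surface is *regular* if its automorphism group is transitive on flags. Every orientable surface carries a regular map, but not every non-orientable surface does. Call g a *gap* if the non-orientable surface of genus g carries none, and let Γ(X) be the number of gaps g ≤ X. Finding the gaps is the case for maps of the "Genus Question" of Wilson and Breda d'Azevedo [WB].

**Previous results.**

- The genera 2 and 3 are gaps [CM]. The gaps are known up to genus 52 by [WB], and up to 602 by Conder's census [C].
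- Conder and Everitt [CE] constructed regular maps for over 77% of all non-orientable genera.
- Breda d'Azevedo, Nedela and Širáň [BNS] proved that there are infinitely many gaps: p+2 is a gap for each prime p ≡ 1 (mod 12) other than 13. See also [CST].
- Later classifications treat Euler characteristic −p² [CPS], −3p [CNS], −pᵈ [CGS] and −pq [LT]. Together these concern O(X log log X / log X) of the genera up to X.

To my knowledge, the best previous upper bound for Γ(X) was a positive constant times X, and no lower bound exceeded X/(log X)^{1−o(1)}. In particular, it was not known whether the gaps have density zero. We determine their asymptotic growth.

**Theorem 1.** *There is a constant C > 0 such that*

$$\Gamma(X)\sim \frac{C\,X}{\sqrt{\log\log X}}\qquad (X\to\infty).$$

*Moreover, for some δ > 0, only O(X/(log X)^δ) gaps g ≤ X satisfy g ≢ 3 (mod 4).*

The constant C is given as a limit of densities of periodic sets. We do not evaluate it numerically.

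**Method.** The starting point is the work of Jones and Mačaj [JM] on vertex-primitive regular maps. They obtain non-orientable maps from affine groups with dihedral point stabiliser. They treat maps that are not faithful on vertices as cyclic branched covers of faithful ones (see also [LS]).

We take their 6-valent affine maps, allow a composite modulus, and form cyclic covers branched independently over the vertices and over the faces. The Euler characteristic then factorises, and existence becomes a question about divisors in residue classes. That question has a sharp threshold, found by Erdős [E].

For the converse, we show that a map of odd characteristic either yields a similar factorisation or is a cyclic cover of a member of a sparse family.

## 2. Preliminaries

We use the standard algebraic description [JM, §2]. A *map* is a finite group G with generating involutions r₀, r₁, r₂ such that ⟨r₀,r₂⟩ ≅ C₂×C₂. Put x = r₀r₁ and y = r₁r₂, of orders m and n. The numbers of vertices, edges and faces are

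$$V=|G|/2n,\qquad E=|G|/4,\qquad F=|G|/2m.$$

Put N = E − V − F. Duality interchanges r₀ and r₂.

We say that G has *pattern* (ε₀,ε₁,ε₂) if rᵢ ↦ εᵢ defines a homomorphism G → {±1}. The map is orientable exactly when it has pattern (−,−,−). Otherwise its genus is N+2, so N ≥ −1. Call a positive integer N *missing* if N+2 is a gap.

Write O(G) for the largest normal subgroup of odd order. It is solvable by the Feit–Thompson theorem. We use the following facts.

**(F1)** If K ⊴ G has odd order, then G/K is a map with the same patterns. The numbers V, E, F for G are odd multiples of those for G/K, so the parity of N is the same.

**(F2)** If G is non-orientable, then |⟨x⟩∩⟨y⟩| ≤ 2. Indeed G = ⟨x,y⟩, so the intersection is central, and r₁ inverts it.

**(F3)** If N > 0, then m,n ≥ 3 and N = E(1 − 2/m − 2/n) ≥ E/21.

**(F4)** If N is odd, then G is non-orientable. One of V, E, F is odd, so the Sylow 2-subgroups are dihedral (we count C₂×C₂ as dihedral). Moreover G/O(G) is a dihedral 2-group, PSL₂(q) or PGL₂(q), with q odd. This consequence of the Gorenstein–Walter theorem is [CGS, Proposition 2.1]; if m ≤ 2 or n ≤ 2, then G is itself dihedral. The group PSL₂(3) does not occur, since it is not generated by involutions.

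**(F5)** (Hall–Higman; see [G, §6.3].) If A is p-solvable, O_{p′}(A) = 1 and P = O_p(A), then A/P acts faithfully on P/Φ(P).

**Lemma 2.** *Let G be a map. If a prime p divides |O(G)| and p² ∤ |G|, then p | mn.*

*Proof.* The group A = G/O_{p′}(G) is p-solvable. By (F5) it has a normal subgroup C_p on which A/C_p acts faithfully. As A is generated by involutions, it is dihedral of order 2p. The commuting images of r₀ and r₂ generate a group of order at most 2. So A is generated by the images of r₁ and one of r₀, r₂. Hence x or y has an image of order p. ∎

The *powerful part* of an integer is the product of the prime powers pᵃ with a ≥ 2 that exactly divide it. There are O(√U) powerful numbers up to U. Consequently O(X/√U) integers up to X have powerful part greater than U.

Below, δ denotes a positive constant that may change between occurrences. It and the implied constants may depend on the fixed parameter κ.

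## 3. The construction

**Proposition 3.** *Let t, a, b be positive integers, with a and b odd and gcd(a,t) = 1. There is a non-orientable map with |G| = 12t²ab, m = 2ta, n = 6b, and*

$$N/t+1=(ta-1)(3b-1).\tag{1}$$

*Proof.* Let ω = e^{2πi/3}. Let D be the dihedral group of order 12 consisting of the maps z ↦ uz and z ↦ u z̄ with u⁶ = 1. In the semidirect product H_t = (ℤ[ω]/tℤ[ω]) ⋊ D take

$$r_0:z\mapsto 1-z,\qquad r_1:z\mapsto-\omega\bar z,\qquad r_2:z\mapsto\bar z,$$

composing from right to left. These are involutions, and r₀ commutes with r₂.

The element r₁r₂ is multiplication by −ω and has order 6. The element r₀(r₁r₂)³ is translation by 1. So the rᵢ generate H_t, which has order 12t². The element (r₀r₁)² is translation by the unit 1+ω, so r₀r₁ has order 2t. Finally, r₀r₁r₂ is z ↦ 1+ωz, of order 3, so H_t is non-orientable.

For odd a and c, let Δ_{a,c} = (ℤ/a × ℤ/c) ⋊ {±1}², with

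$$r_0:(u,v)\mapsto(1-u,v),\quad r_1:(u,v)\mapsto(-u,-v),\quad r_2:(u,v)\mapsto(u,1-v).$$

Here r₀r₁ has order 2a and r₁r₂ has order 2c. The maps Δ_{1,3} and H₁ are isomorphic, since each is ⟨r₁,r₂⟩, of order 12, with r₀ = (r₁r₂)³.

Let G ≤ H_t × Δ_{a,3b} be generated by the three pairs (rᵢ,rᵢ). Let L be the kernel of Δ_{a,3b} → Δ_{1,3}, so that |L| = ab.

A word that is trivial in H_t is trivial in H₁ ≅ Δ_{1,3}. So the kernel of G → H_t lies in 1×L. Conversely, x^{2t} and y⁶ are trivial in H_t, and their second components are the translations by (2t,0) and (0,−6). These generate L. The kernel is therefore 1×L.

Thus |G| = 12t²ab, and G is non-orientable by (F1). Also m = lcm(2t,2a) = 2ta and n = 6b. Hence N = 3t²ab − t²a − 3tb, which is (1). ∎

For prime t ≥ 5, the map H_t is the Petrie dual of the torus map {3,6}_{t,0}, as in [JM, §9]. The maps Δ_{a,c} occur in [BNS].

*Remark.* The choice (t,a,b) = (5,7,1) gives a map of type {70,6} and characteristic −5·67. It appears to be absent from the list in [LT, Theorem 1.1]. We do not use that classification.

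## 4. Divisors in residue classes

The next two lemmas are quantitative forms of the two sides of Erdős's threshold [E]. The first uses the second-moment argument of Erdős and Rényi [ER]. In this section Z is large and Λ = log Z.

**Lemma 4.** *Fix 0 < κ < log 2. Let Q ≤ Λ³, and let R be a set of reduced residue classes modulo Q with θ := |R|/φ(Q) ≥ Λ^{−κ}. Then all but O(ZΛ^{−δ}) positive integers M ≤ Z have a divisor whose class lies in R.*

*Proof.* Choose η > 0 with (1−3η) log 2 > κ. Consider the primes in I = (exp(Λ^η), exp(Λ^{1−η})].

We use the fundamental lemma of the Kubilius model [T]. For M uniform in [1,Z], the joint distribution of the events p | M, for p ≤ Z^{1/u}, is within total variation distance O(u^{−u} + Z^{−1/2}) of that of independent events with probabilities 1/p.

So, at a cost O(1/Λ), we may replace the prime divisors of M in I by a random set containing each p independently with probability 1/p. At a further cost Σ_{p∈I} p^{−2} = O(1/Λ), we may give the primes independent Poisson multiplicities with means 1/p.

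By the Siegel–Walfisz theorem, each reduced class c modulo Q satisfies

$$\sum_{p\in I,\ p\equiv c\ (Q)}\frac1p=\frac{\lambda}{\varphi(Q)}+O(\Lambda^{-4}),\qquad \lambda=(1-2\eta)\log\Lambda .$$

Two Poisson laws differ in total variation by at most the difference of their means. So, at a last cost O(1/Λ), the residues of the chosen primes may be taken to be k independent uniform elements of (ℤ/Q)^×, where k is Poisson with mean λ. The Poisson tail bound gives k ≥ (1−3η) log Λ with probability 1 − O(Λ^{−δ}).

Fix such a k. The products over the 2ᵏ−1 non-empty subsets are uniformly distributed. They are pairwise independent, because for two distinct subsets some index lies in exactly one of them. By Chebyshev's inequality, the probability that no product lies in R is at most

$$\frac1{\theta(2^k-1)}\ll \Lambda^{\kappa-(1-3\eta)\log 2}.\qquad∎$$

**Lemma 5.** *Fix κ > log 2. If p is a prime with Λ^κ ≤ p ≤ Λ⁶, then only O(ZΛ^{−δ}) positive integers M ≤ Z have a positive divisor d ≡ −1 (mod p).*

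*Proof.* Choose 0 < η < 1/2 with (1+η) log 2 < κ. Let Ω count prime factors with multiplicity. Only O(ZΛ^{−δ}) integers M ≤ Z have Ω(M) > (1+η) log Λ [MV, §7.4]. The number of remaining M with such a divisor is at most Λ^{(1+η) log 2}·S, where

$$S=\sum_{dk\le Z,\ d\equiv-1\ (p)}2^{-\Omega(d)-\Omega(k)}.$$

Shiu's theorem [S, Theorem 1] gives

$$\sum_{U<d\le 2U,\ d\equiv-1\ (p)}2^{-\Omega(d)}\ll\frac{U}{p\sqrt{\log U}}\quad(U\ge p^2),\qquad \sum_{k\le U}2^{-\Omega(k)}\ll\frac U{\sqrt{\log 2U}}\quad(U\ge1).$$

The terms with d ≤ 2p² contribute O(Z log p / p) to S. Split the other d into dyadic ranges and put J = ⌊log₂ Z⌋. They contribute

$$\ll\frac Zp\sum_{i=1}^{J}\frac1{\sqrt{i(J+1-i)}}\ll\frac Zp .$$

Thus S ≪ ZΛ^{−κ} log Λ, and the lemma follows. ∎

## 5. Almost all genera occur

Let 𝒫(w) be the set of primes p ≡ 3 (mod 4) with 7 ≤ p ≤ w. Define

$$\mathcal A(w)=\{N\ge1:\ N\equiv1\ (\mathrm{mod}\ 4),\ \ 9\nmid N,\ \ p\nmid N\text{ for all }p\in\mathcal P(w)\}.$$

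**Proposition 6.** *Fix 0 < κ < log 2 and put w = (log X)^κ. Only O(X/(log X)^δ) missing integers N ≤ X lie outside 𝒜(w).*

*Proof.* In (1), the choice t = b = 1 gives N = 2a−3, and hence every N ≡ 3 (mod 4). The choice t = 3, a = 1 gives N = 18b−9, and hence every N ≡ 9 (mod 36). Every other N outside 𝒜(w) falls under one of two cases.

1. N is even. Let t be the largest power of 2 dividing N, and put γ = 1. After discarding O(X/w) integers we may assume t ≤ w.
2. N ≡ 1 (mod 4) and N is divisible by some t ∈ 𝒫(w). Put γ = 2.

Fix t and put M = N/t + 1, so that M ≤ Z := 2X/t. In both cases 2γ | M. Write M = 3^β M′ with M′ ≡ ρ (mod 3) and ρ = ±1. After discarding O(Z/log X) values of M we may assume β ≤ log log X.

Given β and ρ, let R consist of the reduced classes d modulo 6t² such that

$$\gamma d\equiv-\rho\pmod 3,\qquad \gamma3^\beta d+1=ta\ \text{ for an integer } a \text{ coprime to } 2t.$$

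In case 1, the second condition says 3^β d ≡ t−1 (mod 2t). In case 2, it says that 2·3^β d is congruent to −1 modulo t but not modulo t². In both cases R contains a proportion exactly 1/(2t) of the reduced classes.

Suppose M has a divisor d whose class lies in R. Then ta−1 = γ3^β d divides M. The cofactor M′/(γd) is even and congruent to −1 modulo 3, so it equals 3b−1 with b odd. By Proposition 3, N is not missing.

Apply Lemma 4 with an exponent strictly between κ and log 2. For each (t,β,ρ), only O(X/(t(log X)^δ)) values of M have no such divisor. Summing over t ≤ w, β and ρ gives O(X(log log X)²/(log X)^δ). ∎

Since the elements of 𝒜(w) are congruent to 1 modulo 4, this proves the second assertion of Theorem 1.

It remains to study maps with N odd. Such a map is of the *first kind* if |G:O(G)| = 4, and of the *second kind* otherwise.

## 6. Maps of the first kind

**Lemma 7.** *Let G be of the first kind, with N > 0. Then m = 2j and n = 2l with j,l ≥ 3 odd, and*

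$$N=t\big((j-1)(l-1)-1\big)\tag{2}$$

*for an odd integer t. If p is a prime with p | t and p² ∤ N, then p | jl and p ≠ 3.*

*Proof.* Put O = O(G). The subgroup ⟨r₀,r₂⟩ maps isomorphically onto G/O, and non-orientability forces r₁ ≡ r₀r₂ (mod O). So x ≡ r₂ and y ≡ r₀ (mod O). Together with (F3), this gives the assertions about m and n. Formula (2) holds with t = |O|/jl.

To see that t is an integer, let g ∈ O and z ∈ ⟨x²⟩ ∩ ⟨y²⟩^g. Then x centralises z, and r₂^g inverts z. So the element x·r₂^g inverts z. This element lies in O and has odd order, so z = z⁻¹ and hence z = 1. Every double coset of ⟨x²⟩ and ⟨y²⟩ in O therefore has jl elements, and jl divides |O|.

Now let p | t with p² ∤ N. Then p² ∤ t and p ∤ jl−j−l. If p ∤ jl, then p divides |G| = 4tjl exactly once, contradicting Lemma 2. So p | jl.

Suppose p = 3. Then 3 divides exactly one of j and l, and by duality we may assume it divides j. So |G|₃ = 3m₃, where the subscript denotes the 3-part. Every 3-subgroup of G thus has a cyclic subgroup of index at most 3, and so is 2-generated.

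Let K = O_{3′}(O) and P = O₃(O/K). By (F5), the odd-order group (O/K)/P embeds in GL₂(3), which has order 48. Hence O/K is a 3-group. Since 3 ∤ l, we get y² ∈ K, so r₂ is central modulo K. Then |G/K| divides 2|⟨r₀,r₁⟩| = 4m. This contradicts |G|₃ = 3m₃. ∎

**Proposition 8.** *Fix log 2 < κ < 1 and put w = (log X)^κ. Only O(X/(log X)^δ) integers N ≤ X in 𝒜(w) arise from maps of the first kind.*

*Proof.* Discard the O(X/√(log X)) integers whose powerful part exceeds log X.

The second factor in (2) is congruent to 3 modulo 4. So t ≡ 3 (mod 4), and t has a prime factor p ≡ 3 (mod 4). As 9 ∤ N, Lemma 7 gives p ≠ 3. Hence p > w. Since w² > log X, we have p² ∤ N, and so p | jl. By (2), the integer N/t+1 has a divisor congruent to −1 modulo p.

For t ≤ (log X)⁵, apply Lemma 5 with Z = 2X/t. Summing over t and over p | t bounds the number of such N by O(X(log log X)²/(log X)^δ).

For t > (log X)⁵, use Lemma 7 to write t = t₀t₁t₂, where t₀ divides the powerful part of N, t₁ | j and t₂ | l. Then t₀ ≤ log X. Also jl ≤ 3(jl−j−l) ≤ 3X/t. For a given factorisation of t, the number of pairs (j,l) is therefore

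$$\ll \frac{X\log X}{t\,t_1t_2}\le\frac{X(\log X)^2}{t^2}.$$

Each t has O(t^{1/5}) such factorisations. The sum over t > (log X)⁵ is O(X/(log X)²). ∎

## 7. Maps of the second kind

Let K_x and K_y be the largest odd-order normal subgroups of G contained in ⟨x⟩ and ⟨y⟩ respectively. Call G *reduced* if both are trivial.

**Lemma 9.** *Let N be odd. If K_y ≠ 1, then G has pattern (+,−,−). If G has pattern (+,−,−) and K_x ≠ 1, then G is of the first kind.*

*Proof.* A subgroup of prime order in K_y is normal in G, and each rᵢ acts on it by ±1. Both r₁ and r₂ invert it. As G is non-orientable, r₀ must centralise it. This proves the first assertion.

Dually, K_x ≠ 1 gives the pattern (−,−,+). The two patterns together give a homomorphism ψ: G → C₂×C₂ that is injective on ⟨r₀,r₂⟩. Let P be a Sylow 2-subgroup containing ⟨r₀,r₂⟩; it is dihedral. If |P| ≥ 8, its central involution lies in both ⟨r₀,r₂⟩ and P′ ≤ ker ψ, which is impossible. So |P| = 4 and ker ψ has odd order. ∎

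Let ℛ be the set of isomorphism classes of reduced maps of the second kind with m ≥ 3. For H ∈ ℛ, write v, e, f for its numbers of vertices, edges and faces. Put

$$k=e-f,\qquad\text{so that}\quad e/3\le k<e.$$

Let B(H) be the set of odd b for which some map G has a normal subgroup K ≤ ⟨y⟩ of order b with G/K ≅ H as maps. Such a G is of the second kind. By (F1) and (F2), it has v vertices, be edges and bf faces. Define

$$T(H)=\{bk-v:\ b\in B(H),\ bk>v\},\qquad T=\bigcup_{H\in\mathcal R}T(H).$$

**Lemma 10.** *The set T consists exactly of the positive N arising from maps of the second kind. Each T(H) differs from a periodic set by a finite set.*

*Proof.* Let G be of the second kind, with N > 0. By Lemma 9 and duality we may assume K_x = 1. Put H = G/K_y. Then K_y(H) = 1, and H has the same m as G by (F2).

If K_y = 1, then H = G is reduced. Otherwise H has pattern (+,−,−), so K_x(H) = 1 by Lemma 9. Thus H ∈ ℛ and N ∈ T(H). This proves the first assertion.

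If B(H) = {1}, then T(H) is finite. Otherwise H has pattern (+,−,−). Let n be the order of y in H. The set B(H) has three properties.

- *It is closed under taking divisors.* Factor G by a subgroup of K.
- *It is closed under coprime products.* Given covers G₁ and G₂ with kernels K₁ and K₂ of coprime orders, take the subgroup of G₁×G₂ generated by the pairs (rᵢ,rᵢ). Its kernel over H lies in K₁×K₂, and yⁿ generates K₁×K₂.
- *It contains every odd b coprime to n.* Let H act on ℤ/b through the pattern (+,−,−). In (ℤ/b) ⋊ H take the involutions (0,r₀), (1,r₁), (0,r₂). Then yⁿ = (n,1) generates ℤ/b.

So B(H) consists of the odd integers divisible by none of a finite list of powers of primes dividing n. This set is periodic. ∎

The next lemma shows that ℛ is sparse.

**Lemma 11.** *The maps in ℛ with e ≤ Y give only O(Y^{6/7}) distinct triples (v,e,f).*

*Proof.* Let O = O(H), let J be the Fitting subgroup of O, and let u be the powerful part of |H| = 4e.

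Suppose that p divides |J| and p² ∤ |H|. Then H has a normal Sylow p-subgroup of order p. By Lemma 2 it lies in ⟨x⟩ or ⟨y⟩, which is impossible because H is reduced. Hence |J| divides u.

As O is solvable, O/Z(J) embeds in Aut J. For a group of order pᵃ, every prime dividing the order of its automorphism group divides p(p−1)(p²−1)⋯(pᵃ−1). So every prime factor of |O| lies in the set Π(u) of prime factors of

$$u\prod_{p^i\mid u,\ i\ge1}(p^i-1).$$

This number is at most u^{1+log₂u}, so |Π(u)| ≪ (log Y)². The number of integers up to U with all prime factors in Π(u) is at most

$$U^{2/3}\prod_{p\in\Pi(u)}(1-p^{-2/3})^{-1}\le U^{2/3}\exp\big(O(|\Pi(u)|^{1/3})\big)=U^{2/3}\,Y^{o(1)}.$$

By (F4), the index h = |H:O| has the form 2ⁱ, q(q²−1) or q(q²−1)/2. The sum of h^{−2/3} over all such numbers converges. Taking U = 4Y/h and summing over h, we see that each u allows at most Y^{2/3+o(1)} values of |H|.

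There are O(Y^{1/6}) choices of u ≤ Y^{1/3}. On the other hand, only O(Y^{5/6}) integers up to 4Y have powerful part greater than Y^{1/3}. So there are at most Y^{5/6+o(1)} values of e. Finally, v and f divide 2e, which leaves Y^{o(1)} choices for each. ∎

Since φ(k) ≫ e/log log(3e), summing over dyadic ranges gives

$$\sum_{(v,e,f):\ e>Y}\frac1{\varphi(k)}\ll Y^{-1/8},\tag{3}$$

where the sum is over the distinct triples arising from ℛ.

**Lemma 12.** *There is a multiple L₀ of 12 such that the maps H ∈ ℛ with gcd(v,e,f) = 1 together contribute only finitely many integers N ≡ 1 (mod L₀) to T.*

*Proof.* Let H be such a map. Suppose O_p(H) ≠ 1 for an odd prime p. Then p | e, so p ∤ v or p ∤ f. Hence ⟨y⟩ or ⟨x⟩ contains a Sylow p-subgroup, and so contains O_p(H). This is impossible because H is reduced. Therefore O(H) = 1.

Suppose H is a dihedral 2-group, necessarily of order at least 8. Its central involution z is one of r₀, r₂, r₀r₂, and r₁ ∉ ⟨r₀,r₂⟩. If z = r₀r₂, all three rᵢ are reflections and H is orientable. If z = r₀, then m = 2. So z = r₂. Then n = 2 and v = e. Also r₂ ∈ H′, which excludes the pattern (+,−,−). Thus B(H) = {1} and T(H) is empty.

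Otherwise H is PSL₂(q) or PGL₂(q), and e ≥ 6. The gcd condition gives

$$|H|=\operatorname{lcm}(2m,2n,4)\le4mn\le4(q+1)^2.$$

So there are finitely many such H. Those with B(H) = {1} contribute finitely many integers.

For each of the others, the pattern (+,−,−) makes m even, so k ≥ e/2 ≥ 3. Every element of T(H) is congruent modulo k to k−v, which is the value of N for H itself. We have −1 ≤ k−v < k. Also k−v ≠ 1, because genus 3 is a gap. Thus k−v ≢ 1 (mod k). Take L₀ to be a common multiple of 12 and these k. ∎

## 8. Proof of Theorem 1

Put W(w) = ∏_{p∈𝒫(w)}(1−1/p). By Mertens' theorem for arithmetic progressions, W(w) ∼ c₁/√(log w) for a constant c₁ > 0.

**Proposition 13.** *There is a constant c > 0 such that, for every fixed 0 < κ < 1 and w = (log X)^κ,*

$$\#\{N\le X:\ N\in\mathcal A(w)\setminus T\}=(c+o(1))\,X\,W(w).$$

*Proof.* We use one elementary bound. Let 𝒬 be a finite set of primes. The integers that lie in a given class modulo k and have no prime factor in 𝒬 have density at most

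$$\frac1k\prod_{p\in\mathcal Q,\ p\nmid k}\Big(1-\frac1p\Big)\le\frac1{\varphi(k)}\prod_{p\in\mathcal Q}\Big(1-\frac1p\Big).\tag{4}$$

*The main term.* Let T_Y be the union of the finitely many sets T(H) with e ≤ Y. By Lemma 10 it is periodic up to a finite set. By the Chinese remainder theorem, for all sufficiently large w the set 𝒜(w)∖T_Y has density c_Y·W(w), with c_Y independent of w. The numbers c_Y are non-negative and non-increasing in Y. Let c be their limit.

For w = (log X)^κ, the product of the primes up to w is exp(O(w)) = X^{o(1)}. So for fixed Y, counting over full periods gives

$$\#\{N\le X:\ N\in\mathcal A(w)\setminus T_Y\}=(c_Y+o(1))\,X\,W(w).$$

*The tail.* All the sets T(H) with a given triple (v,e,f) lie in the class −v modulo k. If e ≤ √X, the intersection of this class with 𝒜(w) has period at most X for large X. By (4), it then contains at most 2XW(w)/φ(k) integers up to X.

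If e > √X, then (F3) gives b ≤ 21X/e whenever 0 < bk−v ≤ X. So the triple contributes at most 21X/e integers.

By (3), the triples with e > Y contribute O(XW(w)Y^{−1/8} + X^{15/16}) integers in total. Letting X and then Y tend to infinity proves the asymptotic formula.

*Positivity of c.* By (3) we can fix z ≥ L₀ such that

$$\sum_{(v,e,f):\ e>z}\frac1{\varphi(k)}\le\frac1{2\varphi(L_0)}.$$

Let 𝒬 consist of 𝒫(w) together with all primes up to z, and put W* = ∏_{p∈𝒬}(1−1/p). Let ℬ be the set of positive N ≡ 1 (mod L₀) with no prime factor in 𝒬. Then ℬ ⊆ 𝒜(w), and ℬ has density W*/φ(L₀).

The number gcd(v,e,f) divides every element of T(H). So if T(H) meets ℬ, this gcd either equals 1 or exceeds z. Maps with gcd 1 remove only finitely many elements of ℬ, by Lemma 12. The others have e > z. By (4), for every Y, those with e ≤ Y remove a set of density at most W*/(2φ(L₀)). Hence

$$c_Y\ge\frac1{2\varphi(L_0)}\prod_{p\le z}\Big(1-\frac1p\Big)$$

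for all Y. So c > 0. ∎

Now fix 0 < κ₁ < log 2 < κ₂ < 1, and put wᵢ = (log X)^{κᵢ}.

No element of T is missing. So by Proposition 6, all but O(X/(log X)^δ) of the missing N ≤ X lie in 𝒜(w₁)∖T. By Proposition 8 and Lemma 10, all but O(X/(log X)^δ) of the integers N ≤ X in 𝒜(w₂)∖T are missing.

Since W(wᵢ) ∼ c₁/√(κᵢ log log X), Proposition 13 gives

$$\frac{c\,c_1}{\sqrt{\kappa_2}}\le\liminf_{X\to\infty}\frac{\Gamma(X)\sqrt{\log\log X}}{X}\le\limsup_{X\to\infty}\frac{\Gamma(X)\sqrt{\log\log X}}{X}\le\frac{c\,c_1}{\sqrt{\kappa_1}}.$$

Letting κ₁ and κ₂ tend to log 2 proves Theorem 1, with C = c·c₁/√(log 2). ∎
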